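# A short proof, and the sharp form, of the generic Morse property for functions of Kirchhoff–Routh type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch, Micheletti and Pistoia showed that functions of Kirchhoff–Routh path type are Morse functions for a generic $C^{m+2,\alpha}$ domain. We give a short proof that uses only classical facts about the Dirichlet problem and Sard's theorem in equal finite dimensions. The original statement also allows the points to collide. The original argument does not cover collisions, and the statement can fail there. We settle this case too, and so prove the statement for exactly those data for which it is true.

## 1. Introduction

Let $n\ge2$, $m\ge0$, $0<\alpha<1$, and let $\Omega\subset\mathbb R^n$ be a bounded domain of class $C^{m+2,\alpha}$ with outer normal $\nu$. Write its Dirichlet Green function as $G=\Gamma-H$, where
$$\Gamma(z,y)=-\frac1{2\pi}\log|z-y|\quad(n=2),\qquad \Gamma(z,y)=\frac{|z-y|^{2-n}}{(n-2)\omega_n}\quad(n\ge3),$$
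and $\omega_n=|S^{n-1}|$. Thus $H$ is symmetric, and $H(\cdot,y)$ is the harmonic function with boundary values $\Gamma(\cdot,y)$.

Let $Y=C^{m+2,\alpha}(\overline\Omega,\mathbb R^n)$ and $\mathcal B=\{\psi\in Y:\|\psi\|_{C^1}<\rho\}$. Here $\rho$ is so small that, for $\psi\in\mathcal B$, the map $\Phi=\mathrm{id}+\psi$ is a diffeomorphism of $\overline\Omega$ onto the closure of a $C^{m+2,\alpha}$ domain $\Omega_\psi=\Phi(\Omega)$. Let $H_\psi$ be the regular part of the Green function of $\Omega_\psi$.

Fix an open set $\mathcal D\subset(\mathbb R^n)^N$, a function $f\in C^2(\mathcal D)$ and numbers $\lambda_1,\dots,\lambda_N\in\mathbb R\setminus\{0\}$. Put
$$f_\psi(x)=f(x)-\sum_{j,k=1}^N\lambda_j\lambda_kH_\psi(x_j,x_k),\qquad x\in\mathcal D\cap\Omega_\psi^N .$$
The Robin function (up to sign) and the Kirchhoff–Routh path function are of this form.

### Previous results

The main theorem of Bartsch, Micheletti and Pistoia [1, Theorem 1.1] is the statement

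> **(M)** The set of $\psi\in\mathcal B$ for which $f_\psi$ is a Morse function is residual in $\mathcal B$.

Micheletti and Pistoia [8] had treated the Robin function, with a gap that [1] addresses. The proof in [1] has three parts:

1. A five-step proof that $H_\psi$ is $C^1$ in $\psi$. It obtains Hadamard's formula [5] from an inhomogeneous linearised equation by several chains of integrations by parts.
2. A unique continuation argument.
3. Henry's transversality theorem in Banach spaces [6, Theorem 5.4].

I know of no other proof. A later analogue for surfaces [7] also rests on Henry's theorem.

The proof in [1] needs the points $x_j$ to be distinct. If $x_1=x_2$, the function $h_2$ in its surjectivity step vanishes identically for $v=(\lambda_2e,-\lambda_1e,0,\dots,0)$, for any $e\in\mathbb R^n$. In fact **(M) is false without some restriction**. Take $N=2$, $\lambda=(1,-1)$, $\mathcal D=\mathbb R^{2n}$ and $f=0$. Then
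$$f_\psi(x_1,x_2)=2H_\psi(x_1,x_2)-H_\psi(x_1,x_1)-H_\psi(x_2,x_2),$$
and for every $\psi$ the whole diagonal $x_1=x_2$ consists of critical points.

### The result

Call a configuration $x$ *neutral* if $\sum_{j:\,x_j=y}\lambda_j=0$ for every $y\in\mathbb R^n$. Call $v\in(\mathbb R^n)^N$ *balanced at $x$* if $\sum_{j:\,x_j=y}\lambda_jv_j=0$ for every $y$. Call $x\in\mathcal D$ *exceptional* if it is neutral, $\nabla f(x)=0$, and $D^2f(x)v=0$ for some balanced $v\ne0$. These notions do not involve the domain.

**Theorem.** *For all $\psi$ in a residual subset of $\mathcal B$, every degenerate critical point of $f_\psi$ is exceptional. Conversely, an exceptional point is a degenerate critical point of $f_\psi$ whenever it lies in $\Omega_\psi^N$.*

The condition $x\in\Omega_\psi^N$ is open in $\psi$. Hence (M) holds **if and only if** no $\Omega_\psi^N$ contains an exceptional point. In particular, (M) holds in each of these cases:

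- $\mathcal D$ consists of configurations of distinct points;
- $\lambda_1+\dots+\lambda_N\ne0$;
- $f$ is itself a Morse function.

### What is new

Sections 2 and 3 replace the whole proof of the main theorem of [1], with the same regularity and the same topology. There are three simplifications.

- All the differentiability comes at once from the smoothness of operator inversion.
- We keep the points fixed in space instead of moving them with the domain. The variation of $H$ is then harmonic, and the chain rule gives its boundary values. The linearised equation, the volume integrals and their integrations by parts disappear.
- Finitely many deformations suffice on each compact set of configurations. So the elementary case of Sard's theorem replaces Henry's theorem and its Fredholm and $\sigma$-properness hypotheses.

Section 4 treats collisions. It has no counterpart in [1], and it is not needed for the Robin or Kirchhoff–Routh functions.

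The use of unique continuation is taken from [1]. Pulling a boundary value problem back to a fixed domain, and distinguishing the derivatives at fixed and at moving points, are classical devices [2, 6, 10]. The use of Sard's theorem follows the usual proof of parametric transversality [4, Chapter 2]. We prove everything we need from these methods.

Besides calculus in Banach spaces and basic properties of harmonic functions, we use three textbook facts.

**(A)** For a bounded $C^{2,\alpha}$ domain $D$, the map $w\mapsto(\Delta w,w|_{\partial D})$ is an isomorphism from $C^{2,\alpha}(\overline D)$ onto $C^{0,\alpha}(\overline D)\times C^{2,\alpha}(\partial D)$ [3, Theorem 6.14].

**(B)** Let $P_y=-\partial_\nu G(\cdot,y)\in C(\partial\Omega)$ be the Poisson kernel. If $h\in C^1(\overline\Omega)$ is harmonic, then $h(y)=\int_{\partial\Omega}hP_y\,d\sigma$ [3, §2.4].

**(C)** The critical values of a $C^1$ map between manifolds of the same finite dimension form a null set [9].

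## 2. Two lemmas

For a given $\phi\in Y$, a dot denotes the derivative at $t=0$ along $\psi=t\phi$.

**Lemma 1.** *The function $H_\psi(\xi,y)$ and all its $y$-derivatives are of class $C^2$ on the open set $\{(\psi,\xi,y):\psi\in\mathcal B,\ \xi,y\in\Omega_\psi\}$. The map $y\mapsto H(\cdot,y)\in C^{2,\alpha}(\overline\Omega)$ is smooth, and hence so is $y\mapsto P_y\in C(\partial\Omega)$. Moreover,*
$$\dot H(\xi,y)=-\int_{\partial\Omega}P_\xi P_y\;\phi\cdot\nu\,d\sigma. \tag{1}$$

*Proof.* Pull the isomorphism (A) for $\Omega_\psi$ back to $\Omega$ by $\Phi$. By the chain rule, the result is the isomorphism
$$L_\psi w=\Big(\sum_{i,j,k}c_{ki}\,\partial_k(c_{ji}\,\partial_jw),\ w|_{\partial\Omega}\Big),\qquad (c_{ji})=(I+D\psi)^{-1}.$$
Therefore
$$w_{\psi,y}:=H_\psi(\Phi(\cdot),y)=L_\psi^{-1}\big(0,\ \Gamma(\Phi(\cdot),y)|_{\partial\Omega}\big).$$
Inversion is smooth by the Neumann series, both for $C^{1,\alpha}$ matrix functions and for operators. So $(c_{ji})$, $L_\psi$ and $L_\psi^{-1}$ depend smoothly on $\psi$.

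The boundary datum is a multiple of the logarithm, or of a power, of the strictly positive function $|\Phi-y|^2$. It is smooth in $(\psi,y)$, by the logarithmic or binomial series in the Banach algebra $C^{2,\alpha}(\partial\Omega)$. Thus $(\psi,y)\mapsto w_{\psi,y}\in C^{2,\alpha}(\overline\Omega)$ is smooth.

The evaluation map $(w,z)\mapsto w(z)$ is $C^2$ on $C^{2,\alpha}(\overline\Omega)\times\Omega$. By the implicit function theorem, $(\psi,\xi)\mapsto\Phi^{-1}(\xi)\in\Omega$ is then a $C^2$ map with open domain. Since $\partial_y^\gamma H_\psi(\xi,y)=(\partial_y^\gamma w_{\psi,y})(\Phi^{-1}(\xi))$ for every multi-index $\gamma$, the regularity claims follow.

Now fix $y$ and differentiate $w_{t\phi,y}$ at $t=0$:
$$\dot w=\dot H(\cdot,y)+\phi\cdot\nabla H(\cdot,y)\ \text{ in }\Omega,\qquad \dot w=\phi\cdot\nabla\Gamma(\cdot,y)\ \text{ on }\partial\Omega .$$
So $\dot H(\cdot,y)$ belongs to $C^1(\overline\Omega)$, with boundary values $\phi\cdot\nabla G(\cdot,y)=-P_y\,\phi\cdot\nu$. It is harmonic, being a locally uniform limit of harmonic difference quotients. Now (B) gives (1). ∎

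Put $p_x=\sum_j\lambda_jP_{x_j}$. Summing (1) gives
$$\dot f(x)=\int_{\partial\Omega}p_x^2\;\phi\cdot\nu\,d\sigma. \tag{2}$$

By a *multipole* we mean a functional
$$\ell(h)=\sum_{i=1}^r\Big(s_ih(y_i)+v_i\cdot\nabla h(y_i)+\operatorname{tr}\big(T_iD^2h(y_i)\big)\Big),$$
where the points $y_i\in\Omega$ are distinct, the matrices $T_i$ are symmetric and trace-free, and the coefficients $s_i,v_i,T_i$ are not all zero. The second-order terms are needed only in Section 4. We write $\ell P\in C(\partial\Omega)$ for the result of applying $\ell$ to $y\mapsto P_y$.

**Lemma 2.** *For every multipole $\ell$, the function $\ell P$ is nonzero on a dense open subset of $\partial\Omega$. For any two multipoles $\ell,\ell'$ there is $\phi\in Y$ with $\int_{\partial\Omega}(\ell P)(\ell'P)\,\phi\cdot\nu\,d\sigma\ne0$.*

*Proof.* The function $W(z)=\ell(G(z,\cdot))$ is harmonic in the connected set $\Omega\setminus\{y_1,\dots,y_r\}$ and is $C^2$ up to $\partial\Omega$. On $\partial\Omega$ it satisfies $W=0$ and $\partial_\nu W=-\ell P$. As $\zeta=z-y_i\to0$,
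$$W(z)=s_i\Gamma(z,y_i)+\frac{v_i\cdot\zeta}{\omega_n|\zeta|^n}+\frac{n\,T_i\zeta\cdot\zeta}{\omega_n|\zeta|^{n+2}}+O(1).$$
The three terms blow up at different rates, so $W\not\equiv0$.

Suppose that $\ell P=0$ on $U\cap\partial\Omega$, where $U$ is a small ball centred on $\partial\Omega$. Then the extension of $W$ by zero is weakly harmonic in $U$, and hence analytic there. It vanishes on the nonempty open set $U\setminus\overline\Omega$. This forces $W\equiv0$, a contradiction, and proves the first claim.

Two dense open sets meet, so $q=(\ell P)(\ell'P)\not\equiv0$. For the second claim, take a smooth $\phi$ uniformly close to $q\nu$ on $\partial\Omega$. ∎

## 3. Proof of the theorem: distinct points

For a compact set $K\subset\mathcal D$, let
$$\mathcal N_K=\{\psi\in\mathcal B:\ K\subset\Omega_\psi^N\text{ and $f_\psi$ has a degenerate critical point in }K\}.$$
To show that $\mathcal N_K$ is nowhere dense, it suffices to prove the following for every base domain $\Omega$:

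> $(*)$ If $K\subset\Omega^N$, there are arbitrarily small $\psi\notin\mathcal N_K$.

Indeed, $(\Omega_\psi)_\phi=\Omega_{\psi+\phi\circ\Phi}$, so $(*)$ for the base domains $\Omega_\psi$ shows that $\mathcal N_K$ has no interior point. By Lemma 1, $\mathcal N_K$ is also relatively closed in the open set $\{\psi:K\subset\Omega_\psi^N\}$.

Let $K\subset\mathcal D\cap\Omega^N$ be a compact set of configurations of distinct points. The map $F(x,\psi)=\nabla f_\psi(x)$ is $C^1$ by Lemma 1. For $x\in K$ and $0\ne v\in\mathbb R^{nN}$, formula (2) gives
$$v\cdot D_\psi F(x,0)\phi=2\int_{\partial\Omega}p_x\,\partial_vp_x\;\phi\cdot\nu\,d\sigma ,$$
where $\partial_v$ is the derivative with respect to $x$ in the direction $v$. Both $p_x$ and $\partial_vp_x$ are of the form $\ell P$ for a multipole $\ell$. By Lemma 2 the integral is nonzero for some $\phi$. Hence $D_\psi F(x,0)$ is onto.

Surjectivity onto $\mathbb R^{nN}$ is witnessed by finitely many fields $\phi$, and these also work at nearby points. By compactness there are a finite-dimensional subspace $E\subset Y$, an open set $O\supset K$ and an open neighbourhood $V$ of $0$ in $E$ such that $F$ is a submersion on $O\times V$. Its zero set $M\subset O\times V$ is a $C^1$ manifold of dimension $\dim E$. Let $\pi:M\to E$ be the projection.

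Suppose that $(x,\psi)\in M$ and $D^2f_\psi(x)v=0$ with $v\ne0$. Then $(v,0)$ is tangent to $M$ and lies in the kernel of $d\pi$. So $\mathcal N_K\cap V$ consists of critical values of $\pi$, and (C) gives $(*)$.

Finally, every degenerate critical point of $f_\psi$ with distinct components lies in a closed ball $K\subset\mathcal D\cap\Omega_\psi^N$ that has rational centre and radius and contains no collision. So all $\psi$ admitting such a point lie in a countable union of nowhere dense sets $\mathcal N_K$.

**This proves (M) when $\mathcal D$ contains no collisions.** ∎

## 4. Proof of the theorem: collisions

Let $\Lambda=\operatorname{diag}(\lambda_1I_n,\dots,\lambda_NI_n)$ and $g=\Lambda^{-1}\nabla f$. Given $(x,\psi)$, consider the harmonic function $u(y)=2\sum_k\lambda_kH_\psi(x_k,y)$. Define a vector $a$ and matrices $B,C$, all depending on $(x,\psi)$, by
$$a_j=\nabla u(x_j),\qquad (Bv)_j=D^2u(x_j)v_j,\qquad (Cv)_j=2\sum_k\lambda_k\,(v_k\cdot\nabla_\xi)\nabla_yH_\psi(x_k,x_j).$$
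Then $D_xa=B+C$, and the symmetry of $H_\psi$ gives
$$\nabla f_\psi=\Lambda(g-a),\qquad D^2f_\psi=\Lambda(Dg-B-C). \tag{3}$$

### 4.1. Configurations that are not neutral

We repeat the argument of Section 3 along each collision stratum, discarding two more null sets.

Fix a partition of $\{1,\dots,N\}$ in which the $\lambda_j$ have nonzero sum over at least one block. Let $S\subset(\mathbb R^n)^N$ be the space of tuples that are constant on blocks, and let $\Pi$ be the orthogonal projection onto $S$. Let $R$ be the space of matrices $\operatorname{diag}(T_1,\dots,T_N)$, with $T_j$ symmetric, trace-free and constant on blocks.

Every element of $R$ maps $S$ into $S$. Since $n\ge2$, the space $R$ contains an invertible element: take every $T_j=\operatorname{diag}(1,\dots,1,1-n)$. For $x\in S$ we have
$$a\in S,\qquad B\in R,\qquad \operatorname{range}C\subset S .$$

Let $K\subset S\cap\mathcal D\cap\Omega^N$ be a compact set on which different blocks occupy different points. We prove $(*)$ for $K$.

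For $x\in K$, a nonzero linear functional on $S\times R$, evaluated at $(a,B)$, has the form $\ell(u)$ for a multipole $\ell$. By (1),
$$\ell(\dot u)=-2\int_{\partial\Omega}p_x\,(\ell P)\;\phi\cdot\nu\,d\sigma .$$
Since $x$ is not neutral, $p_x$ also comes from a multipole. By Lemma 2, the derivative $D_\psi(a,B):Y\to S\times R$ at $(x,0)$ is onto.

As in Section 3, choose $E$, $V$ and a neighbourhood $O$ of $K$ in $S$ such that
$$O\times V\to O\times S\times R,\qquad (x,\psi)\mapsto\big(x,\ a-\Pi g(x),\ B\big)$$
is a $C^1$ submersion. Then $M=\{a=\Pi g(x)\}\subset O\times V$ is a $C^1$ manifold of dimension $\dim E$, and $(x,B):M\to O\times R$ is a submersion.

The following two sets of pairs $(x,B)$ are null in $O\times R$.

1. The pairs with $g(x)\in S$ but $Dg(x)S\not\subset S$. Such an $x$ is a regular zero of some component of $(I-\Pi)g|_O$, and the regular zeros of a $C^1$ function form a hypersurface.
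2. The pairs with $\det(Dg(x)-B)=0$. For each $x$ this determinant is a nonzero polynomial in $B\in R$, because $R$ contains an invertible element. So Fubini's theorem applies.

Submersions pull null sets back to null sets. The projection $\pi:M\to E$ is a $C^1$ map in equal dimensions, so it sends null sets to null sets. Together with (C), this shows that almost every $\psi\in V$ is a regular value of $\pi$ and has no point of type 1 or 2 in its fibre.

Take such a $\psi$, and let $x\in K$ be a critical point of $f_\psi$. Then $g(x)=a\in S$ and $(x,\psi)\in M$. By the choice of $\psi$, the matrix $Dg(x)-B$ is invertible and maps $S$ into $S$, hence onto $S$.

If $D^2f_\psi(x)v=0$, then (3) gives $(Dg(x)-B)v=Cv\in S$, so $v\in S$. Also $Dg(x)v=(D_xa)v\in S$, so $(v,0)$ is tangent to $M$. Since $d\pi$ is injective at $(x,\psi)$, we get $v=0$. This proves $(*)$.

Now use the finitely many partitions, and closed rational balls $K$ in each $S$. It follows that the $\psi$ for which $f_\psi$ has a non-neutral degenerate critical point form a meagre set.

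### 4.2. Neutral configurations

If $x$ is neutral, then $u=0$, so $a=0$ and $B=0$. Also $Cv=0$ when $v$ is balanced. By (3), for every domain containing the points $x_j$,
$$\nabla f_\psi(x)=\nabla f(x),\qquad D^2f_\psi(x)v=D^2f(x)v\quad\text{for balanced }v. \tag{4}$$
This proves the converse part of the theorem.

Let $x\in\Omega^N$ be a neutral critical point of $f$ that is not exceptional. Choose $\phi\in Y$ with $\phi\cdot\nu>0$ on $\partial\Omega$, and put $Q_t=D^2f_{t\phi}(x)$. By (4), a nonzero $v\in\ker Q_0$ is not balanced, so $\partial_vp_x\not\equiv0$ by Lemma 2. Since $p_x=0$, differentiating (2) twice gives
$$v\cdot\dot Qv=2\int_{\partial\Omega}(\partial_vp_x)^2\,\phi\cdot\nu\,d\sigma>0 .$$

It follows that $Q_t$ is invertible for all small $t\ne0$. Otherwise there would be nonzero $t_i\to0$ and unit vectors $v_i\in\ker Q_{t_i}$ converging to some $v\in\ker Q_0$. As $Q_0$ is symmetric, this would give
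$$0=v\cdot\frac{Q_{t_i}-Q_0}{t_i}\,v_i\longrightarrow v\cdot\dot Qv>0 .$$
So $(*)$ holds for $K=\{x\}$.

Moreover, $x$ is a nondegenerate, hence isolated, critical point of some $f_{t\phi}$. By (4), it is then isolated among the neutral critical points of $f$. The same applies with any $\Omega_\psi$ as base domain. So $\bigcup_\psi\Omega_\psi^N$ contains only countably many neutral, non-exceptional critical points $x$ of $f$, and each $\mathcal N_{\{x\}}$ is nowhere dense.

Remove these countably many sets, and the meagre set of §4.1, from $\mathcal B$. For $\psi$ in the remaining residual set, every degenerate critical point of $f_\psi$ is exceptional. ∎
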